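\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{shuffle}
\usepackage{hyperref}
\hypersetup{pdfborder={0 0 0}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\QM}{\mathcal{QM}}
\newcommand{\A}{\mathcal A}
\newcommand{\SL}{\operatorname{SL}_2(\mathbb Z)}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title[Wronskians and iterated primitives]{Wronskians and iterated primitives of meromorphic quasimodular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
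We give a short, self-contained proof of Matthes's theorem that the iterated primitives of meromorphic quasimodular forms for $\SL$ form a shuffle algebra over $\C(E_2,E_4,E_6,q)$. A single Wronskian shows that the ring of meromorphic quasimodular forms has no nontrivial differential ideals, and the required linear independence follows by differentiating a minimal relation. The proof uses no factorization of polynomials and no prior transcendence theorem.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:1}

By Ramanujan's differential equations, the ring generated by the Eisenstein series $E_2,E_4,E_6$ is closed under $\delta=q\frac{d}{dq}$, where $q=e^{2\pi i\tau}$. It is not closed under integration. Adjoining primitives repeatedly leads to the iterated integrals of Manin, \cite{Manin}, and Brown, \cite{Brown}, whose algebraic structure was determined by Matthes, \cite{Matthes17}. Prompted by an independence result of Pa\c{s}ol--Zudilin, \cite{PZ}, Matthes later extended this structure theorem to forms with arbitrary poles, \cite{Matthes}.

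The aim of this paper is to simplify the proof of that extension. Let $\QM$ be the ring of meromorphic quasimodular forms, put $K=\C(E_2,E_4,E_6,q)$, and let $\mathcal I^{\QM}$ be the $K$-span of the iterated primitives $I(f_1,\ldots,f_n)$ with $f_1,\ldots,f_n\in\QM$. For a complex vector space $\mathcal C$, write $K\langle\mathcal C\rangle$ for $K\otimes_\C\bigoplus_{n\geq0}\mathcal C^{\otimes n}$ with the shuffle product.

\begin{theorem}[Matthes; see Theorem \ref{thm:main} below] \label{thm:intro1}
If $\QM=\mathcal C\oplus\delta(\QM)$ as complex vector spaces, then $[f_1|\ldots|f_n]\mapsto I(f_1,\ldots,f_n)$ is an isomorphism of $K$-algebras
\[
K\langle\mathcal C\rangle\cong\mathcal I^{\QM}.
\]
\end{theorem}

This is \cite[Theorems 1.1 and 5.3]{Matthes}, and the difficulty lies in injectivity. The original proof applies a criterion of Deneufch\^atel--Duchamp--Minh--Solomon, \cite{DDMS}, as does the later work \cite{BDM} on subgroups of genus zero. That criterion needs a \emph{field} of coefficients, so one has to show that $\delta(K)\cap\QM=\delta(\QM)$. In \cite[Lemma 5.4]{Matthes}, this rests on four ingredients:
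\begin{itemize}
\item[(a)] the transcendence of $q$ over $\C(E_2,E_4,E_6)$, due to Mahler, \cite{Mahler};
\item[(b)] a divisibility argument in $\C(E_2,E_4,E_6)[q]$;
\item[(c)] a second one, using unique factorization in $\C[E_2,E_4,E_6]$;
\item[(d)] the classification of those $g\in\C[E_2,E_4,E_6]$ which divide $\delta(g)$.
\end{itemize}

We keep the coefficients in the \emph{ring} $\QM$ instead, and treat the powers of $q$ as part of the family whose independence is to be shown. In the proof of \cite{DDMS}, division serves only to make one coefficient of a minimal relation equal to $1$. Over a ring, the possible values of that coefficient form a $\delta$-stable ideal, so the following statement can take the place of division.

\begin{theorem}[see Theorem \ref{thm:simple} below] \label{thm:intro2}
The only $\delta$-stable ideals of $\QM$ are $0$ and $\QM$.
\end{theorem}

To prove it, we form the Wronskian of the $\SL$-translates of a suitable element of the ideal. A power of this Wronskian is a nonzero modular form in the ideal, and such a form is a unit. This one argument replaces all of (a)--(d). The criterion of \cite{DDMS} is not quoted either, since the argument with a minimal relation is carried out in full.

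Several of the ideas come from earlier work. Differentiating a minimal relation is the method of \cite{DDMS}. The statement of Theorem \ref{thm:intro2} can also be deduced from a theorem of Pellarin, \cite{Pellarin}, refining work of Nesterenko, \cite{Nesterenko}: every nonzero $\delta$-stable prime ideal of $\C[E_2,E_4,E_6]$ contains the discriminant. We do not use that theorem. The modularity of Wronskians is classical; see Mason, \cite{Mason}, and, for vectors attached to quasimodular forms, Grabner, \cite[Section 3]{Grabner}. Wronskians of finite-dimensional spans of orbits are a standard tool in Picard--Vessiot theory, \cite{Magid}, where differentially simple rings have also been used in place of base fields, \cite{Maurischat}. Our contribution is to combine these ideas into a direct proof of Theorem \ref{thm:intro1}.

\subsection*{Contents}
Sections \ref{sec:2} and \ref{sec:3} recall the objects in Theorem \ref{thm:intro1}, and verify that the map in question is an algebra homomorphism. The proof proper occupies Sections \ref{sec:4} and \ref{ssec:proof}. Some consequences are collected in Section \ref{ssec:consequences}.

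\section{Reminder on meromorphic quasimodular forms} \label{sec:2}

Throughout, $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL$ acts on the upper half-plane $\mathfrak H$ by M\"obius transformations. Let $\M_k$ be the space of meromorphic functions $g$ on $\mathfrak H$ which are meromorphic at $q=0$ and satisfy $g(\gamma\tau)=(c\tau+d)^kg(\tau)$ for all $\gamma$. The meromorphic quasimodular forms are the elements of the ring
\[
\QM=\bigoplus_{k\in\Z}\QM_k,\qquad\mbox{where }\QM_k=\sum_{r\geq0}\M_{k-2r}\cdot E_2^r.
\]
See \cite[Theorem 4.2]{WZ} for the equivalence with the definition by transformation laws. We need only the following textbook facts (cf. \cite{Zagier}).
\begin{itemize}
\item[(i)] For $g\in\M_k$ and $r\geq0$, the transformation law of $E_2$ gives
\begin{equation} \label{eqn:transformation}
(gE_2^r)(\gamma\tau)=(c\tau+d)^{k+r}g(\tau)\Big((c\tau+d)E_2(\tau)+\frac{6c}{\pi i}\Big)^r.
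\end{equation}
\item[(ii)] The derivation $\delta=\frac1{2\pi i}\frac d{d\tau}$ maps $\QM_k$ to $\QM_{k+2}$.
\item[(iii)] A nonzero $g\in\M_k$ is a unit of $\QM$, because $1/g\in\M_{-k}$.
\item[(iv)] We have $\M_k\subset\C(E_4,E_6)$, so that $K$ is the fraction field of $\QM[q]$.
\end{itemize}

\section{Reminder on iterated primitives} \label{sec:3}

We recall the construction of \cite[Section 4]{Matthes}. Later sections use it only through Proposition \ref{prop:properties}.

Let $\A=\C(\!(q)\!)[t]$, with $\delta(t)=1$. It contains $K$ by way of $q$-expansions. On the coefficient of $q^m$, the operator $\delta$ acts as $m+d/dt$, so it is surjective with kernel $\C$. In the same way, $\delta$ is surjective on
\[
\A_\varepsilon=\C[\![q,\varepsilon]\!][q^{-1},\varepsilon^{-1},t,t_\varepsilon],\qquad\delta(\varepsilon)=\delta(t_\varepsilon)=0,
\]
with kernel $\C(\!(\varepsilon)\!)[t_\varepsilon]$. The substitution $\ev:(q,t)\mapsto(\varepsilon,t_\varepsilon)$ is a ring homomorphism which projects $\A_\varepsilon$ onto this kernel. Separating the nonnegative from the negative powers of $\varepsilon$ gives $\A_\varepsilon=\A_+\oplus\A_-$. Both summands are $\A$-modules, closed under products and under $\delta$.

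We write words in letters from $\QM$ by juxtaposition, and $\emptyset$ for the empty word. The shuffle product has unit $\emptyset$ and satisfies $fu\shuffle gv=f(u\shuffle gv)+g(fu\shuffle v)$ for letters $f,g$ and words $u,v$.

\begin{definition}
Set $I_\varepsilon(\emptyset)=I_\pm(\emptyset)=1$, and let $I_\varepsilon(fw)$ be the primitive of $fI_\varepsilon(w)$ killed by $\ev$. For $w\neq\emptyset$, the equation
\begin{equation} \label{eqn:birkhoff}
I_+(w)=\sum_{w=uv}I_\varepsilon(u)I_-(v)
\end{equation}
determines $I_+(w)-I_-(w)$, and hence elements $I_\pm(w)\in\A_\pm$, by recursion on the length. The \emph{iterated primitive} $I(w)\in\A$ is the value of $I_+(w)$ at $\varepsilon=t_\varepsilon=0$.
\end{definition}

These maps are $\C$-multilinear in the letters. For $w=f_1\ldots f_n$, the element $I(w)$ is the $I(f_1,\ldots,f_n)$ of the introduction. The next proposition is from \cite{Matthes}; we include the standard renormalization argument of Connes--Kreimer, \cite{CK}, for completeness.

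\begin{proposition} \label{prop:properties}
For all letters $f$ and words $u,v,w$, we have
\begin{equation} \label{eqn:derivative}
I(\emptyset)=1,\qquad\delta(I(fw))=fI(w),
\end{equation}
and $I(u\shuffle v)=I(u)I(v)$.
\end{proposition}

\begin{proof}
It suffices to treat $I_+$. Suppose inductively that $\delta\circ I_-$ vanishes on words shorter than $fw$. Differentiating \eqref{eqn:birkhoff} gives $\delta(I_+(fw))-fI_+(w)=\delta(I_-(fw))$. Both sides then lie in $\A_+\cap\A_-=0$, which continues the induction and proves \eqref{eqn:derivative}.

For $\bullet\in\{\varepsilon,+,-\}$, put $D_\bullet(u,v)=I_\bullet(u\shuffle v)-I_\bullet(u)I_\bullet(v)$. We show that these vanish by induction on the total length, and may assume $u,v\neq\emptyset$. The element $D_\varepsilon(u,v)$ is killed by $\ev$, and also by $\delta$ thanks to the recursion for $\shuffle$. So it is zero. Cutting a shuffle in two amounts to cutting both words and shuffling the pieces, so \eqref{eqn:birkhoff} yields
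\[
D_+(u,v)=\sum_{u=u'u'',\ v=v'v''}I_\varepsilon(u')I_\varepsilon(v')D_-(u'',v'')=D_-(u,v).
\]
Again both sides lie in $\A_+\cap\A_-=0$.
\end{proof}

\section{Differential ideals of meromorphic quasimodular forms} \label{sec:4}

In this section, elements of $\QM$ are viewed as functions on $\mathfrak H$.

\begin{theorem} \label{thm:simple}
If $J\subset\QM$ is a nonzero ideal with $\delta(J)\subset J$, then $1\in J$.
\end{theorem}

\begin{proof}
Choose $0\neq h\in J$. After multiplying by a power of $E_4$, we may assume that $h$ is a sum of terms $gE_2^r$ with $g\in\M_k$ and $k\geq0$. The right hand side of \eqref{eqn:transformation} is then $g$ times a polynomial in $\tau$ and $E_2$, of degree bounded independently of $\gamma$. Hence the translates $h\circ\gamma$ span a finite-dimensional, $\SL$-stable complex vector space $V\subset\QM[\tau]$. Choose a basis $h_1=h,h_2,\ldots,h_n$ of $V$, and let
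\[
W=\det\big(\delta^{\mu-1}(h_\nu)\big)_{1\leq\mu,\nu\leq n}.
\]
As the Wronskian of linearly independent meromorphic functions, $W$ is nonzero. The entries of the matrix lie in $\QM[\tau]$, and those of its first column lie in $J$. So $W$ belongs to the ideal $J[\tau]$ of $\QM[\tau]$.

We compute the Wronskian of $h_1\circ\gamma,\ldots,h_n\circ\gamma$ in two ways. Since $d(\gamma\tau)/d\tau=(c\tau+d)^{-2}$, the chain rule and row operations give $(c\tau+d)^{-n(n-1)}W(\gamma\tau)$. By linearity, it also equals $\chi(\gamma)W(\tau)$, where $\chi(\gamma)$ is the determinant of $\gamma$ acting on $V$. The group $\SL$ is generated by elements of orders $4$ and $6$, so $\chi^{12}=1$. Therefore $U=W^{12}\in J[\tau]$ satisfies
\[
U(\gamma\tau)=(c\tau+d)^{12n(n-1)}U(\tau).
\]

Write $U=\sum_su_s\tau^s$ with $u_s\in J$. Both $U$ and the $u_s$ have period $1$. Thus, for $\tau$ outside the poles, the polynomial $\sum_su_s(\tau)X^s$ takes the value $U(\tau)$ at every $X\in\tau+\Z$, and so it is constant. It follows that $U=u_0\in J$, and in particular $U$ is meromorphic at $q=0$. Hence $J$ contains a nonzero element of $\M_{12n(n-1)}$, which is a unit.
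\end{proof}

\begin{example}
For $h=E_2$, a basis of $V$ is $E_2$, $zE_2+6$, $z^2E_2+12z$, where $z=2\pi i\tau$. Ramanujan's equations give
\[
W=2E_2^3-36E_2\,\delta(E_2)+72\,\delta^2(E_2)=2E_6.
\]
\end{example}

\section{The shuffle algebra of iterated primitives} \label{sec:5}

\subsection{The structure theorem} \label{ssec:proof}

\begin{theorem} \label{thm:main}
Let $\mathcal C$ be any complex subspace with $\QM=\mathcal C\oplus\delta(\QM)$. Then $I:K\langle\mathcal C\rangle\to\mathcal I^{\QM}$ is an isomorphism of $K$-algebras.
\end{theorem}

\begin{proof}
The map is an algebra homomorphism by Proposition \ref{prop:properties}. Fix a basis $B$ of $\mathcal C$. The set $B^*$ of words in $B$ is then a $K$-basis of $K\langle\mathcal C\rangle$.
\medskip

\noindent\textit{Surjectivity.}
Let $N$ be the $\QM$-span of the $I(w)$ with $w\in B^*$. For such a word $w$, and for $f=g+\delta(h)$ with $g\in\mathcal C$ and $h\in\QM$, we have
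\[
fI(w)=\delta\big(I(gw)+hI(w)\big)-h\,\delta(I(w)).
\]
The last term is zero or a $\QM$-multiple of $I(v)$ with $v\in B^*$ shorter than $w$. By induction on the length, $N\subset\delta(N)$. Since $\ker(\delta)=\C\subset N$, every primitive in $\A$ of an element of $N$ lies in $N$. By \eqref{eqn:derivative} and induction on $n$, it follows that $N$ contains $I(f_1,\ldots,f_n)$ for all $f_1,\ldots,f_n\in\QM$.
\medskip

\noindent\textit{Injectivity.}
By clearing denominators, it is enough to prove that the family
\begin{equation} \label{eqn:family}
q^lI(v),\qquad l\geq0,\quad v\in B^*,
\end{equation}
is linearly independent over $\QM$. Suppose that some finite subfamily is dependent. Enlarge it so that it contains $q^lI(v)$ whenever it contains $q^lI(bv)$ with $b\in B$, and list it as $y_1,y_2,\ldots$ in order of nondecreasing word length. Let $r$ be minimal such that $y_1,\ldots,y_r$ are dependent, and write $y_r=q^mI(w)$.

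Let $L$ be the $\QM$-span of $y_1,\ldots,y_{r-1}$. By \eqref{eqn:derivative}, we have $\delta(L)\subset L$ and $\delta(y_r)\in my_r+L$. The ideal
\[
J=\{a\in\QM\,:\,ay_r\in L\}
\]
is nonzero by the choice of $r$. It is $\delta$-stable, because $\delta(a)y_r=\delta(ay_r)-a\delta(y_r)\in L$ for $a\in J$. So $1\in J$ by Theorem \ref{thm:simple}. In other words, $y_1,\ldots,y_r$ satisfy a relation
\begin{equation} \label{eqn:relation}
\sum_{l,v}a_{l,v}\,q^lI(v)=0,\qquad a_{l,v}\in\QM,\quad a_{m,w}=1.
\end{equation}
Here $a_{l,v}=0$ for all other members of \eqref{eqn:family}, in particular when $v$ is longer than $w$.

Applying $\delta-m$ to \eqref{eqn:relation} gives another relation among $y_1,\ldots,y_r$, in which $y_r$ has coefficient zero. By minimality of $r$, all of its coefficients vanish:
\begin{equation} \label{eqn:coefficients}
\delta(a_{l,v})+(l-m)a_{l,v}+\sum_{b\in B}a_{l,bv}\,b=0\qquad\mbox{for all }l,v.
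\end{equation}

\noindent\textit{Case 1: $w=\emptyset$.}
Then $\delta(a_{l,\emptyset})=(m-l)a_{l,\emptyset}$. As $\delta$ raises weights, comparing components of lowest weight shows that $a_{l,\emptyset}=0$ for $l\neq m$. So \eqref{eqn:relation} reads $q^m=0$, which is absurd.
\medskip

\noindent\textit{Case 2: $w=b_0u$ with $b_0\in B$.}
Taking $(l,v)=(m,bu)$ in \eqref{eqn:coefficients} gives $\delta(a_{m,bu})=0$, so $a_{m,bu}\in\C$ for every $b\in B$. Taking $(l,v)=(m,u)$ then gives
\[
\sum_{b\in B}a_{m,bu}\,b=-\delta(a_{m,u})\in\mathcal C\cap\delta(\QM)=0.
\]
Since $a_{m,b_0u}=1$, this contradicts the linear independence of $B$.
\end{proof}

\subsection{Some consequences} \label{ssec:consequences}

We first recover the independence criterion of \cite[Theorem 1.2]{Matthes}.

\begin{corollary} \label{cor:criterion}
Elements $f_1,\ldots,f_n\in\QM$ are $\C$-linearly independent modulo $\delta(\QM)$ exactly when $I(f_1),\ldots,I(f_n)$ are algebraically independent over $K$.
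\end{corollary}

\begin{proof}
A nontrivial relation $\sum_j\alpha_jf_j=\delta(g)$, with $\alpha_j\in\C$ and $g\in\QM$, gives $\sum_j\alpha_jI(f_j)\in g+\C\subset K$. If there is no such relation, choose $\mathcal C$ and $B$ so that $B$ contains the $f_j$. The shuffle monomial in $f_1,\ldots,f_n$ with exponents $e_1,\ldots,e_n$ is $e_1!\cdots e_n!$ times the sum of all words made of exactly $e_j$ copies of each $f_j$. Distinct monomials thus involve disjoint sets of words, and their images are $K$-linearly independent by Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
Two inputs of the original proof now appear as consequences. The case $n=1$ of Corollary \ref{cor:criterion} gives $\delta(K)\cap\QM=\delta(\QM)$. The independence of the members of \eqref{eqn:family} with $v=\emptyset$ is the transcendence of $q$ over $\C(E_2,E_4,E_6)$.
\end{remark}

\begin{remark}
The proof of bijectivity used only multilinearity and \eqref{eqn:derivative}, so it applies to every multilinear choice of integration constants. It also shows that no denominators are needed: the $I(w)$ with $w\in B^*$ form a basis of the $\QM$-module spanned by all iterated primitives.
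\end{remark}

\begin{thebibliography}{99}

\bibitem{BDM}
J.~Broedel, C.~Duhr, and N.~Matthes, \emph{Meromorphic modular forms and the three-loop equal-mass banana integral}, arXiv:2109.15251.

\bibitem{Brown}
F.~Brown, \emph{Multiple modular values and the relative completion of the fundamental group of $\mathcal M_{1,1}$}, arXiv:1407.5167.

\bibitem{CK}
A.~Connes and D.~Kreimer, \emph{Renormalization in quantum field theory and the Riemann--Hilbert problem I}, Comm. Math. Phys. \textbf{210} (2000), 249--273.

\bibitem{DDMS}
M.~Deneufch\^atel, G.~H.~E. Duchamp, Hoang Ngoc Minh, and A.~I. Solomon, \emph{Independence of hyperlogarithms over function fields via algebraic combinatorics}, Algebraic Informatics, Lecture Notes in Comput. Sci., vol. 6742, Springer, 2011; arXiv:1101.4497.

\bibitem{Grabner}
P.~J. Grabner, \emph{Quasimodular forms as solutions of modular differential equations}, arXiv:2002.02736.

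\bibitem{Magid}
A.~R. Magid, \emph{Lectures on differential Galois theory}, University Lecture Series, vol.~7, Amer. Math. Soc., 1994.

\bibitem{Mahler}
K.~Mahler, \emph{On algebraic differential equations satisfied by automorphic functions}, J. Austral. Math. Soc. \textbf{10} (1969), 445--450.

\bibitem{Manin}
Yu.~I. Manin, \emph{Iterated integrals of modular forms and noncommutative modular symbols}, Algebraic Geometry and Number Theory, Progr. Math., vol. 253, Birkh\"auser, 2006, 565--597.

\bibitem{Mason}
G.~Mason, \emph{Vector-valued modular forms and linear differential operators}, Int. J. Number Theory \textbf{3} (2007), 377--390.

\bibitem{Matthes17}
N.~Matthes, \emph{On the algebraic structure of iterated integrals of quasimodular forms}, Algebra Number Theory \textbf{11} (2017); arXiv:1708.04561.

\bibitem{Matthes}
N.~Matthes, \emph{Iterated primitives of meromorphic quasimodular forms for $\SL$}, arXiv:2101.11491.

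\bibitem{Maurischat}
A.~Maurischat, \emph{Picard--Vessiot theory of differentially simple rings}, arXiv:1304.7663.

\bibitem{Nesterenko}
Yu.~V. Nesterenko, \emph{Modular functions and transcendence questions}, Sb. Math. \textbf{187} (1996), 1319--1348.

\bibitem{PZ}
V.~Pa\c{s}ol and W.~Zudilin, \emph{Magnetic (quasi-)modular forms}, Nagoya Math. J. \textbf{248} (2022).

\bibitem{Pellarin}
F.~Pellarin, \emph{La structure diff\'erentielle de l'anneau des formes quasi-modulaires pour $\mathbf{SL}_2(\mathbf Z)$}, J. Th\'eor. Nombres Bordeaux \textbf{18} (2006), 241--264.

\bibitem{WZ}
W.~Wang and H.~Zhang, \emph{Meromorphic quasi-modular forms and their $L$-functions}, arXiv:2202.09542.

\bibitem{Zagier}
D.~Zagier, \emph{Elliptic modular forms and their applications}, The 1-2-3 of Modular Forms, Universitext, Springer, 2008, 1--103.

\end{thebibliography}

\end{document}
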